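\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\W{\mathbb W}\def\X{\mathbb X}\def\HH{\mathbb H}
\def\bE{\mathbf E}\def\bP{\mathbf P}\def\bK{\mathbf K}\def\bV{\mathbf V}
\def\d{{\rm d}}\def\e{{\rm e}}\def\nn{\nabla}\def\pp{\partial}
\def\vv{\varepsilon}\def\rp{\rho_\partial}\def\m{\mathsf m}\def\sd{\mathsf d}
\def\sk{\mathsf k}\def\fa{\mathfrak a}\def\<{\langle}\def\>{\rangle}
\def\Cost{{\rm Cost}}\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cM{\mathcal M}
\allowdisplaybreaks

\title{\bf Exact Limits and a Boundary Phase Transition in $L^p$-Wasserstein Distance for Empirical Measures of Dirichlet Diffusion Processes}
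\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the diffusion generated by $\Delta+\nabla V$ on a compact connected Riemannian manifold of dimension $d$, killed at the time $\tau$ when it reaches the boundary. Let $\mu_t$ be its empirical measure and $\mu_0$ its quasi-ergodic distribution. For all $d\ge1$ and $p\in[1,\infty)$ we find the leading term of $\mathbb E[\mathbb W_p(\mu_t,\mu_0)^p|T<\tau]$ as $t\to\infty$, including the constant. The result is uniform in $T\ge t$ and in the initial distribution, and the boundary need not be convex. When $d\ge3$ there is a phase transition at $p_3=6$ and at $p_d=\frac32(d-2)$ for $d\ge4$. Below $p_d$ the rate is that of the reflecting diffusion, at $p_d$ it gains a factor $\log t$, and above $p_d$ it is $t^{-(p+3)/d}$. For $p\ge p_d$ the constant is a boundary integral involving the normal derivative of the first Dirichlet eigenfunction.
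\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d$ with smooth boundary $\pp M\ne\emptyset$, interior $M^\circ$ and distance $\rho$. We fix $V\in C^2(M)$, normalized so that $\mu(\d x)=\e^{V(x)}\d x$ has mass one. The diffusion $X_t$ with generator $L=\Delta+\nn V$ reaches $\pp M$ at a time $\tau$. We write $\P^\nu,\E^\nu$ when its initial distribution is $\nu$, and $\mathscr P_0$ for the set of probability measures charging $M^\circ$. The Dirichlet eigenvalues of $-L$ are $\lambda_0<\lambda_1\le\cdots$, with orthonormal eigenfunctions $\phi_0>0,\phi_1,\dots$ in $L^2(\mu)$. Conditionally on survival, the empirical measure
$$\mu_t=\frac1t\int_0^t\delta_{X_s}\d s$$
converges to $\mu_0=\phi_0^2\mu$. We measure the error by
$$\W_p(\mu_t,\mu_0)^p=\inf_\Pi\int_{M\times M}\rho^p\,\d\Pi,\qquad 1\le p<\infty,$$
where $\Pi$ runs over the couplings of $\mu_t$ and $\mu_0$.

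For $p=2$, Wang \cite[Theorem 1.1]{W1} proved that $\E^\nu[\W_2(\mu_t,\mu_0)^2|T<\tau]$ has order $t^{-1}$ if $d\le3$, order at most $t^{-1}\log t$ if $d=4$, and order $t^{-2/(d-2)}$ if $d\ge5$. He found the limit when $d\le3$ and $\pp M$ is convex. The lower bound for $d=4$, and estimates in a restricted range of $p$, were added in \cite{W2}. See \cite{LW} for subordinated processes, \cite{W3} for a survey, and \cite{WW} for the different problem in which the expectation is inside the distance.

Without killing, the order of $\W_p$ does not depend on $p$ \cite{WWZ}. The limit for $p=2$ was found in \cite{WZ} for $d\le3$ and empty or convex boundary, and in \cite{TWZ} for closed manifolds with $d=4$. For $d\ge5$, Mariani and Trevisan \cite{MT} proved an upper bound on the flat torus in terms of Brownian interlacements, and conjectured that it is sharp.

We determine the limit for the killed process for all $d$ and $p$. Here the order does depend on $p$. Indeed, for $d\ge3$ a ball of radius $s$ centered on $\pp M$ is visited about $ts^d$ times. One therefore expects that a boundary layer of mass $t^{-3/d}$ has to be moved over a distance $t^{-1/d}$, and for large $p$ this costs more than all the rest. Put
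$$\sigma=\phi_0^2\e^V\ \text{ on }M,\qquad \beta=|\nn\phi_0|^2\e^V\ \text{ on }\pp M,\qquad
p_d=\begin{cases}\infty,&d\le2,\\ 6,&d=3,\\ \frac32(d-2),&d\ge4.\end{cases}$$
Let $q=p/(p-1)$, let $\|\cdot\|_p$ be the norm of $L^p(\mu_0)$, and for a linear functional $F$ on Lipschitz functions let $\|F\|_{-1,p}=\sup\{F(f):\|\nn f\|_q\le1\}$. With independent standard normal variables $\zeta_k$, define the Gaussian field
$$\Xi(f)=\sum_{k\ge1}\Big(\frac2{\lambda_k-\lambda_0}\Big)^{1/2}\zeta_k\,\mu(f\phi_0\phi_k).$$
The constants $c_{d,p}$, $b_{d,p}$, $\mathsf g$ and $\kappa_p$ below depend only on their indices. They are the values of the Euclidean variational problems \eqref{cb}, \eqref{gdef} and \eqref{kappa}. Integrals over $\pp M$ are taken with respect to area.

\begin{thm}\label{T}
Let $d\ge1$, $p\in[1,\infty)$ and $\mathcal W=\E^\nu[\W_p(\mu_t,\mu_0)^p|T<\tau]$. In each formula below the right side is finite and positive, and the ratio of the two sides tends to $1$ as $t\to\infty$, uniformly in $T\ge t$ and $\nu\in\mathscr P_0$.
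\begin{enumerate}
\item[$(1)$] If $p<p_d$, then
$$\mathcal W\sim\begin{cases}
t^{-p/2}\;\E\|\Xi\|_{-1,p}^p,&d\le3,\\[3pt]
(t^{-1}\log t)^{p/2}\;\kappa_p(8\pi^2)^{-p/2}\int_M\sigma^{1-p/2}\d x,&d=4,\\[3pt]
t^{-p/(d-2)}\;c_{d,p}\int_M\sigma^{1-p/(d-2)}\d x,&d\ge5.\end{cases}$$
\item[$(2)$] If $p=p_d$, then
$$\mathcal W\sim\begin{cases}
t^{-3}(\log t)\;\frac13\mathsf g\int_{\pp M}\beta^{-2},&d=3,\\[3pt]
t^{-3/2}(\log t)^{5/2}\;\frac1{10}\kappa_3(8\pi^2)^{-3/2}\int_{\pp M}\beta^{-1/2},&d=4,\\[3pt]
t^{-3/2}(\log t)\;\frac1d c_{d,p}\int_{\pp M}\beta^{-1/2},&d\ge5.\end{cases}$$
\item[$(3)$] If $p>p_d$, then
$$\mathcal W\sim t^{-(p+3)/d}\;b_{d,p}\int_{\pp M}\beta^{1-(p+3)/d}.$$
\end{enumerate}
\end{thm}

We have $2<p_d$ and $\kappa_2=1$. Also, letting $T\to\infty$ turns the conditioned process into the diffusion $X^0_t$ generated by $L_0=L+2\nn\log\phi_0$. This gives the following consequences.

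\begin{cor}
\begin{enumerate}
\item[$(1)$] Whether or not $\pp M$ is convex, uniformly in $T\ge t$ and $\nu\in\mathscr P_0$,
$$\E^\nu[\W_2(\mu_t,\mu_0)^2|T<\tau]\sim\begin{cases}
t^{-1}\sum_{k\ge1}2(\lambda_k-\lambda_0)^{-2},&d\le3,\\[2pt]
t^{-1}(\log t)\,{\rm vol}(M)/(8\pi^2),&d=4,\\[2pt]
t^{-2/(d-2)}c_{d,2}\int_M\sigma^{(d-4)/(d-2)}\d x,&d\ge5.\end{cases}$$
\item[$(2)$] Theorem \ref{T} holds without conditioning for the empirical measure of $X^0$, uniformly in the initial distribution on $M^\circ$.
\end{enumerate}
\end{cor}

We do not treat $p=\infty$. The proof distinguishes five cases:
\begin{center}
(A) $d\le3$, $p<p_d$;\qquad (B) $d=3$, $p=6$;\qquad (C) $d=4$, $p\le3$;\\
(D) $d\ge5$, $p\le p_d$;\qquad (E) $p>p_d$.
\end{center}
In (A)--(C) the fluctuations are Gaussian, and we linearize the transport problem in the spirit of \cite{AST,Le}. The martingale problem defining $\kappa_p$, its dual, and the use of a sharp Lipschitz truncation when $p=1$ are due, for planar matching, to Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}. We implement them with local kernels in place of Wiener chaos. In (D) and (E) the constant is an optimal cost of stationary couplings in the sense of \cite{HS,H}, and the lower bound is a stationarization argument of the kind used there and in \cite{HW}. The upper bound rests on Lemma \ref{repair}, which completes a partial transport plan at small cost. For $p=2$ in Euclidean cubes, the corresponding step was achieved by another method in \cite{GHT}. That a vanishing density can change the order of the cost was observed for one-dimensional matching in \cite{CDS}.

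Section 2 contains moment bounds and local limit theorems. Sections 3 and 4 prove Propositions \ref{PU} and \ref{PL}, which together give Theorem \ref{T}.

\section{Some preparations}

We write the right side in Theorem \ref{T} as $\gamma_t\cL$, where $\gamma_t$ is the factor depending on $t$. In (B)--(E) we write $\cL=\mathsf gI$, $\kappa_pI$, $c_{d,p}I$, $b_{d,p}I$ respectively, which defines $I$.

The law $\P^\nu(\cdot|T<\tau)$ is a mixture of the laws $\bP=\P^{x_0}(\cdot|T<\tau)$, $x_0\in M^\circ$. So it suffices to work under $\bP$, with $x_0$ and $T\ge t$ arbitrary functions of $t$. We write $\bE$ for its expectation, $\|\cdot\|_{(k)}$ for the norm of $L^k(\bP)$ with any fixed $k<\infty$, and $\Rightarrow$ for convergence in law. Put $\xi=\mu_t-\mu_0$. Constants in $\lesssim$ and $\asymp$ never depend on $t,T,x_0$, or on the parameter $R$ introduced below.

A vector field $v$ is a \emph{flux} of a functional $F$ if $F(f)=\mu_0(\<v,\nn f\>)$ for all Lipschitz $f$. It is \emph{divergence free} if it is a flux of $0$. If $F$ has a flux in $L^p(\mu_0)$, then by the Hahn--Banach theorem $\|F\|_{-1,p}$ is the infimum of $\|v\|_p$ over its fluxes.

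\subsection{The Green kernel}

Let $\rp=\rho(\cdot,\pp M)$. By Schauder's estimates and Hopf's lemma, $\sigma/\rp^2$ is positive and Lipschitz, and it equals $\beta$ on $\pp M$. Hence
$$\mu_0(B(y,s))\asymp s^d(\rp(y)+s)^2,\qquad s\lesssim1.$$
Like the measure $a_d^2\d a$ on a half-space, $\mu_0$ is doubling and satisfies the $L^1$-Poincar\'e inequality on balls. Its maximal operator $\cM$ is bounded on $L^q(\mu_0)$; see \cite{HK} for these tools. The one-dimensional Hardy inequality along normal geodesics and the Poincar\'e inequality give
\begin{equation}\label{hardy}
\|(f-\mu_0(f))/\rp\|_{6/5}\lesssim\|\nn f\|_{6/5}.
\end{equation}

Let $P_s^0$ be the semigroup of $L_0$ and $p_s^0$ its kernel with respect to $\mu_0$. Recall that $|p_s^0-1|\lesssim\e^{-cs}$ for $s\ge1$ and some $c>0$ \cite[Section 2]{W1}. We use the kernels
$$G=\int_0^\infty(p_s^0-1)\d s,\qquad \bar G=\int_0^\infty(1+s)|p_s^0-1|\d s$$
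also as operators, and put
$$\bK(g)=\Big\|\int_0^1P_s^0|g|\d s\Big\|_\infty,\qquad \bV(g)=\mu_0(gGg).$$
Then $\bK(g)\asymp\mu_0(|g|)+\|\bar G|g|\|_\infty$ and $\bV(g)\lesssim\mu_0(|g|)\bK(g)$. For $a>0$ let
$$\Theta_a(y,s)=\int_{S^2}\big(s+\rp(y)|\theta-\theta_0|\big)^{-a}\d\theta\asymp
\begin{cases}(\rp(y)+s)^{-a},&a<2,\\
(\rp(y)+s)^{-2}\log(2+\rp(y)/s),&a=2,\\
(\rp(y)+s)^{-2}s^{2-a},&a>2.\end{cases}$$
Here $\theta_0\in S^2$, and $\d\theta$ always denotes a uniform probability measure. For $a\le0$ we set $\Theta_a=\Theta_{1/p}$.

A \emph{chart of scale $s$} is a map $\Phi$, depending on $t$, of one of the following two kinds. Each comes with a model space $(\X,\lambda)$ and a mass unit $\m$. Tangent spaces are identified with Euclidean spaces by orthonormal frames.
\begin{itemize}
\item \emph{Interior chart.} $\Phi(a)=\exp_x(z+sa)$, where $(|z|+s)/\rp(x)\to0$. Here $\X=\R^d$, $\lambda=\d a$ and $\m=\sigma(x)s^d$.
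\item \emph{Boundary chart.} $\Phi(a',a_d)$ is the point at distance $sa_d$ on the inward normal geodesic from $\exp^{\pp M}_x(z+sa')$, where $x\in\pp M$ and $|z|+s\to0$. Here $\X=\HH:=\R^{d-1}\times[0,\infty)$, $\lambda=a_d^2\d a$ and $\m=\beta(x)s^{d+2}$.
\end{itemize}
Uniformly on compact subsets of $\X$,
$$\rho(\Phi a,\Phi b)=(1+o(1))s|a-b|,\qquad \lambda^\Phi:=\m^{-1}\Phi^*\mu_0=(1+o(1))\lambda.$$
Limits proved for arbitrary charts hold uniformly over the families of charts used below. For $d\ge3$, let $G_\X$ be the Green kernel, with respect to $\lambda$, of $\Delta$ on $\R^d$ or of $\Delta+2a_d^{-1}\pp_d$ on $\HH$.

\begin{lem}\label{green}
\begin{enumerate}
\item[$(1)$] $1+\bar G(x,y)\lesssim\Theta_d(y,\rho(x,y))$ and $|\nn_yG(x,y)|\lesssim\Theta_{d+1}(y,\rho(x,y))$.
\item[$(2)$] If $|g|\le\Theta_{d+1}(y,s+\rho(\cdot,y))$, then
$\bK(g)\lesssim\Theta_{d-1}(y,s)$ and $\mu_0(|g|\bar G|g|)\lesssim\Theta_{d-2}(y,s)$.
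\item[$(3)$] If $d\ge3$, then for any chart $\m s^{-2}G(\Phi a,\Phi b)\to G_\X(a,b)$ together with the gradient in $b$, locally uniformly off the diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
We remove the boundary by the classical device of a warped product. Take a smooth $\psi$, positive on $M^\circ$ and equal to $\rp$ near $\pp M$. Let $\tilde M$ be the completion of $M^\circ\times S^2$ with the metric $g_M+\psi^2g_{S^2}$. In the coordinates $(x',z)\in\pp M\times\R^3$, $z=\rp\theta$, this metric is $g_{|z|}(x')+\d z^2$, where $g_u$ is the metric of $\{\rp=u\}$. So $\tilde M$ is a closed manifold of dimension $d+2$ with a Lipschitz metric, on which $\mu_0\otimes\d\theta$ has a positive Lipschitz density. Its distance satisfies
$$\tilde\rho((x,\theta_0),(y,\theta))\asymp\rho(x,y)+\rp(y)|\theta-\theta_0|.$$
The weighted Laplacian of $\tilde M$ acts as $L_0$ on functions on $M$, and $\{z=0\}$ is polar. Thus $p_s^0$ and $G$ are the $\theta$-averages of its heat kernel $\tilde p_s$ and its Green kernel $\tilde G$. Aronson's bounds \cite{Ar} and the spectral gap give $\int_0^\infty(1+s)|\tilde p_s-1|\d s\lesssim\tilde\rho^{-d}$. The interior $C^{1,\alpha}$ estimate then gives $|\nn\tilde G|\lesssim\tilde\rho^{-d-1}$. Averaging proves (1).

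For $0<a,b<d+2$ with $a+b>d+2$ we have
$$\int_{\tilde M}\tilde\rho(x,z)^{-a}(s+\tilde\rho(z,y))^{-b}\d z\lesssim(s+\tilde\rho(x,y))^{d+2-a-b}.$$
If $a+b\le d+2$, any negative exponent can be used on the right. Apply this with $(a,b)=(d,d+1)$, and then once more to the resulting kernel with $b=d+1$. Averaging over $S^2$ gives (2).

For an interior chart, the rescaled kernels are $O(|a-b|^{2-d})$ by (1). They solve equations with uniformly Lipschitz coefficients, which converge to $-\Delta_bG=\delta_a$. By the $C^{1,\alpha}$ estimate and Liouville's theorem they converge in $C^1$, away from $a$, to the Newtonian kernel. For a boundary chart, use the same argument for $\tilde G$ in $\R^{d+2}$ and average over $S^2$.
\end{proof}

\subsection{Additive functionals and interlacements}

Let $\Q^x$ denote the law of $X^0$ started at $x$, and also its expectation. By Doob's transform, the density of $\bP$ with respect to $\Q^{x_0}$ on paths up to time $s\le t$ is $P^0_{T-s}\phi_0^{-1}(X_s)/P_T^0\phi_0^{-1}(x_0)$. Since $\mu_0(\phi_0^{-2})=1$,
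\begin{equation}\label{dens}
\begin{gathered}
\text{this density is bounded in }L^2(\Q^{x_0})\text{ for }s=t\ge1,\\
\text{and it tends to $1$ uniformly for }s=t-\sqrt t.
\end{gathered}
\end{equation}

\begin{lem}\label{clt}
Let $g$ be bounded and measurable, possibly depending on $t\ge1$.
\begin{enumerate}
\item[$(1)$] $\|t\xi(g)\|_{(k)}\lesssim\sqrt{t\bV(g)}+\bK(g)$.
\item[$(2)$] If $\bK(g)\to0$ and $2t\bV(g)\to v\in[0,\infty)$, then $t\xi(g)\Rightarrow N(0,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=Gg$ and $g'=2|\nn u|^2$. On $\tilde M$, $u$ belongs to $W^{2,k}$ for all $k<\infty$. Under $\Q^x$, It\^o's formula gives
$$t\xi(g)=u(X_0)-u(X_t)+\mathcal N_t,\qquad \<\mathcal N\>_t=\int_0^tg'(X_s)\d s,$$
for a continuous martingale $\mathcal N$. We have $\|u\|_\infty\lesssim\bK(g)$ and $\mu_0(g')=2\bV(g)$. The identity $L_0u^2=g'-2u(g-\mu_0(g))$ gives $\bK(g')\lesssim\bK(g)^2$. Hence
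$$\sup_x\Q^x\<\mathcal N\>_t\lesssim\bK(g)^2+t\bV(g).$$
By the Markov property, the $n$-th moment of $\<\mathcal N\>_t$ is at most $n!$ times the $n$-th power of this supremum. The Burkholder--Davis--Gundy inequality proves (1) under $\Q^x$, uniformly in $x$, and \eqref{dens} transfers it to $\bP$.

In (2) we have $\bK(g')\to0$ and $t\bV(g')\lesssim t\mu_0(g')\bK(g')\to0$. So (1), applied to $g'$, shows that $\<\mathcal N\>_t\to v$ in probability. The martingale central limit theorem gives (2) under $\Q^{x_0}$. By the proof of (1), the time interval $[t-\sqrt t,t]$ contributes $o(1)$ under both laws. Now \eqref{dens} gives (2) under $\bP$.
\end{proof}

\begin{lem}\label{inter}
Let $d\ge3$, and let $\Phi$ be a chart with $t\m=s^2$ and $\rho(x_0,\Phi(0))/s\to\infty$. Then $\omega^\Phi:=\m^{-1}\Phi^*\mu_t$ converges in law, in the vague topology and with bounded moments on compact sets, to the random measure $\omega$ on $\X$ determined by
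\begin{equation}\label{lap}
\E\,\e^{\omega(f)}=\exp\sum_{n\ge0}\lambda\big(f\,T_f^n1\big),\qquad T_fu=G_\X(fu),
\end{equation}
for $f\in C_c(\X)$ with $\|G_\X|f|\|_\infty<1$.
\end{lem}

\begin{proof}
For $f\in C_c(\X)$ put $g=s^{-2}f\circ\Phi^{-1}$, so that $\omega^\Phi(f)=\int_0^tg(X_u)\d u$. By Lemma \ref{green}(1), $t\mu_0(|g|)$ and $\|\bar G|g|\|_\infty$ are bounded, and $\bar G|g|(x_0)\to0$. The Markov property gives
$$\Q^{x_0}[\omega^\Phi(f)^n]=n!\int_{u_1+\dots+u_n\le t}P^0_{u_1}\big(gP^0_{u_2}(g\cdots P^0_{u_n}g)\big)(x_0)\,\d u.$$
Expand each $P_u^0$ as $\mu_0+(P_u^0-\mu_0)$. Terms beginning with $P^0_{u_1}-\mu_0$ are $O(\bar G|g|(x_0))$. In any other term, with $k$ factors $\mu_0$, integration over the corresponding $k$ times yields $(t-\Sigma)_+^k/k!$, where $\Sigma$ is the sum of the remaining times. Replacing this by $t^k/k!$ costs $O(1/t)$, thanks to the factor $1+s$ in $\bar G$. By Lemma \ref{green}(3) and dominated convergence, the moment tends to
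$$n!\sum_{k=1}^n\frac1{k!}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\ \prod_{i=1}^k\lambda\big(f\,T_f^{n_i-1}1\big).$$
These are the moments given by \eqref{lap}. They are $O(n!C^n)$, so they determine a law. Thus $\omega^\Phi(f)$ converges in law for every $f$, which proves the assertion under $\Q^{x_0}$. We pass to $\bP$ by \eqref{dens}, since $\sqrt t\mu_0(|g|)\to0$.
\end{proof}

On $\R^d$, $\omega$ is the occupation measure of Sznitman's Brownian interlacement \cite{Sz} for the generator $\Delta$. On $\HH$ it is the image of such a measure on $\R^{d-1}\times\R^3$ under $(a',z)\mapsto(a',|z|)$. We need only the following consequences of \eqref{lap}. Put $n=d$ if $\X=\R^d$ and $n=d-1$ if $\X=\HH$. Then $\E\omega=\lambda$, and the law of $\omega$ is invariant under translations of the first $n$ coordinates. On $\R^d$ it is also invariant under $a\mapsto-a$, and it is mixing because $G_{\R^d}$ vanishes at infinity.

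A \emph{stationary coupling} is a random measure $\pi$ on $\X\times\X$ whose first marginal has the law of $\omega$, whose second marginal is $\lambda$, and whose law is invariant under the diagonal action of these translations. Define
\begin{equation}\label{cb}
\begin{gathered}
\Cost(\pi)=\E\int1_{[0,1)^n}(b_1,\dots,b_n)\,|a-b|^p\,\pi(\d a,\d b),\\
c_{d,p}=\inf_\pi\Cost(\pi)\ \text{ for }\X=\R^d,\qquad b_{d,p}=\inf_\pi\Cost(\pi)\ \text{ for }\X=\HH.
\end{gathered}
\end{equation}
By stationarity, the indicator may equally be applied to $a$. So for a nonzero Lipschitz $f\ge0$ with compact support, H\"older's inequality gives
$$0<\E|\omega(f)-\lambda(f)|\le C_f\Cost(\pi)^{1/p}.$$
Both constants are therefore positive. Their finiteness in (D) and (E) will follow from Propositions \ref{PU} and \ref{PL}.

\subsection{Smoothing}

For $d\ge3$ put
$$h=t^{-1/d},\qquad \ell=h\Big(1+\frac{\rp}h\Big)^{-\frac2{d-2}},\qquad r=\frac{Rh}{200}\Big(1+\frac{\rp}{Rh}\Big)^{-\frac2{d-2}}.$$
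Here $R=\log\log t$ in (A)--(C), while $R\ge1$ is a constant in (D) and (E). Then
\begin{equation}\label{scales}
R\ell/200\le r\le R^{d/(d-2)}\ell,\qquad \rp+r\asymp\rp+Rh,\qquad t^{-1}\Theta_d(y,r(y))\asymp R^{-d}.
\end{equation}
For $d\le2$ put $r=t^{-1/2}/\log t$. In all cases $r$ is $\frac1{100}$-Lipschitz. Choose a smooth partition of unity $\{\psi_i\}$ subordinate to boundedly overlapping balls $B(x_i,r(x_i))$, with $|\nn^k\psi_i|\lesssim r(x_i)^{-k}$ for $k\le2$ and $\mu_0(\psi_i)\asymp\mu_0(B(x_i,r(x_i)))$. The symmetric Markov operator
$$Sf=\sum_i\psi_i\,\mu_0(\psi_if)/\mu_0(\psi_i)$$
acts on measures by duality, and $\W_p(\nu,S\nu)^p\lesssim\nu(r^p)$ for finite measures $\nu$. By the Poincar\'e inequality, $|f-Sf|\lesssim r\cM|\nn f|$ and
\begin{equation}\label{Sgrad}
\sup_{B(y,r(y))}\big(|\nn Sf|+r|\nn^2Sf|\big)\lesssim\frac{\mu_0(1_{B(y,10r(y))}|\nn f|)}{\mu_0(B(y,10r(y)))}\le\cM|\nn f|(y).
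\end{equation}
Define
$$w=\frac{\d S\mu_t}{\d\mu_0},\quad \sk_y=S\{\nn_yG(\cdot,y)\},\quad j(y)=\xi(\sk_y),\quad D(y)^2=t^{-1}\Theta_{d-2}(y,r(y)).$$
Since $\mu_0(\<\nn G(x,\cdot),\nn f\>)=f(x)-\mu_0(f)$, the field $j$ is a flux of $S\xi=(w-1)\mu_0$.

\begin{lem}\label{smooth}
\begin{enumerate}
\item[$(1)$] $|\sk_y|\lesssim\Theta_{d+1}(y,r(y)+\rho(\cdot,y))$ and $\|j(y)\|_{(k)}\lesssim D(y)$. If $d\ge3$, then $\bE\mu_t(B)\lesssim\mu_0(B)$ for $B=B(y,r(y))$.
\item[$(2)$] In {\rm(A)--(C)}, $\bK(\sk_y)=o(tD(y))$ uniformly in $y$. Also $w(y)\to1$ in probability for $y\in M^\circ$, uniformly if $d\ge3$. Moreover, $\mu_0(D^p)\lesssim\gamma_t$ and $\bE\W_p(\mu_t,S\mu_t)^p=o(\gamma_t)$.
\item[$(3)$] In {\rm(D)} and {\rm(E)}, $\mu_0(\ell^p)\asymp\gamma_t$ and $\mu_0(D^p)\lesssim R^{-c}\gamma_t$ for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in\{d,d+1\}$. Summation over dyadic annuli shows that the $\mu_0$-average of $\Theta_a(y,\rho(\cdot,y))$ over $B(x,s)$ is $\lesssim\Theta_a(y,s+\rho(x,y))\lesssim\Theta_a(x,s)$. This gives the bound on $\sk_y$, and also $\bK(1_B)\lesssim\mu_0(B)\Theta_d(y,r(y))$. Lemma \ref{clt}(1) and \eqref{scales} now yield the assertions on $\mu_t(B)$ and $w$.

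By Lemma \ref{green}(2), $\bV(\sk_y)\lesssim tD^2$ and $\bK(\sk_y)\lesssim\Theta_{d-1}(y,r)$. For $d\ge3$ we have $\Theta_{d-1}\le(\Theta_{d-2}\Theta_d)^{1/2}\lesssim R^{-d/2}tD$. For $d\le2$ we have $\Theta_{d-1}\lesssim(\rp+r)^{-1}=o(tD)$. Lemma \ref{clt}(1) then bounds $j$.

The remaining assertions are integrations in $\rp$. For $d\ge3$,
$$\mu_0(\ell^p)\asymp h^{p+3}\int_0^{1/h}\frac{u^2\,\d u}{(1+u)^{2p/(d-2)}},\qquad
D^2\asymp\begin{cases}t^{-1}(\rp+Rh)^{-1},&d=3,\\
t^{-1}(\rp+Rh)^{-2}\log(2+\frac{\rp}{Rh}),&d=4,\\
R^{-d}r^2,&d\ge5,\end{cases}$$
and $D^2\lesssim t^{-1}\rp^{-1/p}$ for $d\le2$. In (A)--(C) this gives $\mu_0(D^p)\lesssim\gamma_t$ and, if $d\ge3$, $\mu_0(\ell^p)\lesssim\gamma_t/\sqrt{\log t}$. Hence $\bE\mu_t(r^p)\lesssim\mu_0(r^p)=o(\gamma_t)$. In (E) we get $\mu_0(D^p)\lesssim R^{3-p/2}\gamma_t$ for $d=3$, and $\mu_0(D^p)\lesssim R^{3-p}\gamma_t$ for $d=4$. For $d\ge5$ use $D\lesssim R^{\frac d{d-2}-\frac d2}\ell$.
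\end{proof}

\subsection{Cells}\label{cells}

Fix $N>0$. Cover $\pp M$ by boundedly overlapping balls $B_k$ of radius $(\log t)^{-1/2}$ with centers $x_k$, and attach to each a number $s\le1/\log t$. In normal coordinates at $x_k$, keep the cubes of the grid of mesh $Ns$ which lie in $B_k\setminus\bigcup_{l<k}B_l$. These cubes are disjoint, and each is the base $\Phi([0,N)^{d-1}\times\{0\})$ of a boundary chart of scale $s$. The uncovered set lies within $O(N/\log t)$ of the spheres $\pp B_k$, so its area is $o(1)$.

\emph{Case} (B). Let $U=(0,N)^2\times(1,H)$ with $H>1$. Use this construction for each integer power $s$ of $H$ in $[h\log t,1/\log t]$. We obtain disjoint cells $U_i=\Phi_i(U)$ with scales $s_i$ and mass units $\m_i=\beta_is_i^5$. Put $\sd_i=(t\beta_is_i)^{-1/2}$, and let $O$ be the complement of the cells. Since $D^6\sigma\lesssim t^{-3}/(\rp+h)$,
\begin{equation}\label{cellB}
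N^2(\log H)\sum_i\m_i\sd_i^6=(1+o(1))I\gamma_t,\qquad \mu_0(1_OD^6)=o(\gamma_t).
\end{equation}

\emph{Cases} (D) \emph{and} (E). Let $Q=[0,N)^d$. In (E), use the construction with $s=(t\beta(x_k))^{-1/d}$. In (D), cover $\{\rp\ge h\log^2t\}$ by boundedly overlapping balls $B_k=B(x_k,\rp(x_k)/\log t)$ centered in this set. Fill them with cubes in the same way, taking
$$s=(t\sigma(x_k))^{-1/(d-2)}\asymp\ell(x_k)\le\rp(x_k)/\log^2t.$$
This produces interior charts, and the part lost near $\pp B_k$ is a fraction $O(N/\log t)$ of $B_k$. In both cases, discard the cubes within distance $h\log t$ of $x_0$. They are negligible for the measure $\gamma_t^{-1}\ell^p\mu_0$, whose density is $O(1/h)$.

We obtain disjoint cells $\Phi_i(Q)$ to which Lemma \ref{inter} applies. Let $O$ be their complement. Then
\begin{equation}\label{cellD}
N^n\sum_i\m_is_i^p=(1+o(1))I\gamma_t,\qquad
\lim_{N\to\infty}\limsup_{t\to\infty}\gamma_t^{-1}\bE(\mu_t+\mu_0)(1_O\ell^p)=0.
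\end{equation}
Indeed, the first expression is a Riemann sum for $\int_{\{\rp\ge h\log^2t\}}\sigma(t\sigma)^{-p/(d-2)}\d x$ in (D), and for $\int_{\pp M}\beta(t\beta)^{-(p+3)/d}$ in (E). The integral of $\ell^p\d\mu_0$ over the $\ell$-neighborhood of $O$ is $o(\gamma_t)$ in (D), and $O(N^{3-2p/(d-2)}+o(1))\gamma_t$ in (E). Lemma \ref{smooth}(1) with $R=1$ then handles $\mu_t$.

\subsection{Gaussian limits for $d\le3$}

We use the following consequence of \cite{CK}. Suppose that measurable random fields $Y_t$ on a finite measure space converge in finite-dimensional distributions to a measurable field $Y$, and that $\|Y_t(y)\|_{(2p)}\le F(y)$ for some $F\in L^p$. Then $Y_t\Rightarrow Y$ in $L^p$. The variables $\int|Y_t|^p$ are uniformly integrable, by Minkowski's inequality.

Let $J_M$ be the centered Gaussian vector field on $M^\circ$ with covariance
\begin{equation}\label{cov}
2\iint\nn_yG(x,y)\otimes\nn_{y'}G(x',y')\,G(x,x')\,\mu_0(\d x)\mu_0(\d x').
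\end{equation}
The integral converges absolutely, by Lemma \ref{green}(2) with $s\downarrow0$. The variance of $\mu_0(\<J_M,\nn f\>)$ is $2\bV(f)$, so this functional of $f$ is a version of $\Xi$. It is the version meant in Theorem \ref{T}. For $d=3$, define $J_\HH$ by \eqref{cov} with $(G_\HH,\lambda)$ in place of $(G,\mu_0)$. By scaling, $\E|J_\HH(b)|^6=Cb_3^{-3}$.

\begin{lem}\label{gauss}
In {\rm(A)}, $\sqrt t\,j\Rightarrow J_M$ in $L^p(\mu_0)$. In {\rm(B)},
$$j_i:=\sd_i^{-1}s_i(\d\Phi_i)^{-1}(j\circ\Phi_i)\Rightarrow J_\HH\quad\text{in }L^6(U,\lambda),$$
uniformly in $i$. In both cases the $p$-th powers of the norms are uniformly integrable.
\end{lem}

\begin{proof}
Lemma \ref{smooth} provides the moment bounds and the condition on $\bK$ in Lemma \ref{clt}(2). So only the covariances have to be checked. In (A), $\sk_y\to\nn_yG(\cdot,y)$ away from $y$, and dominated convergence applies. In (B), Lemma \ref{green}(2) shows that the part of $\sk_y$ outside $B(y,As_i)$ has normalized variance $O(1/A)$ for large $A$. On the remaining part use $r=o(s_i)$, Lemma \ref{green}(3) and dominated convergence.
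\end{proof}

Let $\mathcal V_U$ be the space of fields $v\in L^6(U)$ with ${\rm div}(b_3^2v)=0$ in $U$. By duality,
\begin{equation}\label{EU}
\mathcal E_U:=\inf_{v\in\mathcal V_U}\int_U|J_\HH+v|^6\d\lambda=\sup_{f\in C_c^\infty(U)}\int_U\big(6J_\HH\cdot\nn f-5|\nn f|^{6/5}\big)\d\lambda.
\end{equation}
We define
\begin{equation}\label{gdef}
\mathsf g=\sup_{N>0,\,H>1}\frac{\E\,\mathcal E_U}{N^2\log H}.
\end{equation}
The choice $v=0$ shows that $\mathsf g<\infty$. Also $\mathsf g>0$, because $\lambda(J_\HH\cdot\nn f)$ has variance $2\lambda(fG_\HH f)>0$ for $f\ne0$.

\subsection{Gaussian limits for $d=4$}

Let $W$ be white noise on $[0,1]\times S^3_+$ with intensity $\d\alpha\,\d\theta$, where $S^3_+$ is a hemisphere of $S^3\subset\R^4$. The variable $\alpha$ plays the role of time. Following \cite{AGGT}, put $J=\iint\theta\,\d W$ and
\begin{equation}\label{kappa}
\kappa_p=\inf\Big\{\E\Big|J+\iint v\,\d W\Big|^p:\ v\text{ bounded and predictable},\ v(\alpha,\theta)\perp\theta\Big\}.
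\end{equation}
Clearly $\kappa_2=1$. Let $Y$ be the final value of the martingale $\alpha\mapsto\int_0^\alpha\!\int\theta\,\d W$, stopped on leaving the unit ball. Pairing with $Y$ shows that $\kappa_p^{1/p}\ge\E|Y|^2>0$.

For a pair $\fa=(\varphi,[\alpha,\alpha'])$, with $\varphi\in C_c^\infty(\R^4)$ even and $0<\alpha<\alpha'<1$, put
$$A_\varphi(\theta)=\int_0^\infty\hat\varphi(s\theta)s\,\d s,\qquad Z_\fa=\int_\alpha^{\alpha'}\!\!\int A_\varphi(\theta)\theta\,\d W,$$
where $\hat\varphi(\zeta)=\int\e^{-{\rm i}\zeta\cdot z}\varphi(z)\d z$. Let $\mathcal G$ be the linear span of the vectors
\begin{equation}\label{elem}
F(Z_{\fa_1},\dots,Z_{\fa_l})Z_\fa,\qquad F\in C_b^\infty,
\end{equation}
in which the intervals of $\fa_1,\dots,\fa_l$ lie strictly to the left of that of $\fa$. Let $\mathcal D$ be the span of their images under antisymmetric $4\times4$ matrices.

\begin{lem}\label{dual}
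We have $\kappa_p=\inf_{Y'\in\mathcal D}\E|J+Y'|^p$. If $p>1$, then also
$$\kappa_p=\sup_{Y\in\mathcal G}\E\big[pJ\cdot Y-(p-1)|Y|^q\big].$$
If $p=1$, the $L^2$-closure of $\mathcal G$ contains some $Y^*$ with $|Y^*|\le1$ and $\E[J\cdot Y^*]=\kappa_1$.
\end{lem}

\begin{proof}
Every smooth even function on $S^3$ equals $A_\varphi$ for some even Schwartz function $\varphi$. So the $A_\varphi$ with $\varphi\in C_c^\infty$ are dense in $L^2(S^3_+)$, and the $Z_\fa$ generate the filtration of $W$. Any $v\perp\theta$ equals $\sum_{k<l}(v_k\theta_l-v_l\theta_k)(\theta_le_k-\theta_ke_l)$. Hence, by the Burkholder--Davis--Gundy inequality, for $1<k<\infty$ the $L^k$-closure of $\mathcal G$ consists of all stochastic integrals in $L^k$ with integrand parallel to $\theta$. The closure of $\mathcal D$ consists of those with integrand orthogonal to $\theta$. This proves the first formula, and shows that $\mathcal G\perp\mathcal D$.

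By the Hahn--Banach theorem there is $Y^*\perp\mathcal D$ with $L^q$-norm at most one and $\E[J\cdot Y^*]=\kappa_p^{1/p}$. Taking its odd part under $W\mapsto-W$, we may assume that $\E Y^*=0$. In the martingale representation of $Y^*$, the component of the integrand orthogonal to $\theta$ vanishes. So $Y^*$ lies in the closure of $\mathcal G$. This settles the case $p=1$. For $p>1$, approximating $\kappa_p^{1/q}Y^*$ gives one inequality, and Young's inequality gives the other.
\end{proof}

We now realize $\mathcal G$ and $\mathcal D$ on $M$ in case (C). Fix a small $\eta>0$. Let $M_\eta=\{\rp\ge\eta\}$ if $p<3$, and $M_\eta=\{\rp\ge t^\eta h\}$ if $p=3$. Cover $M_\eta$ by boundedly overlapping balls $B_i=B(x_i,\rp(x_i)/\log t)$ with $x_i\in M_\eta$. Choose $0\le\chi_i\in C_c^\infty(B_i)$ with $|\nn^k\chi_i|\lesssim(\log t/\rp)^k$, such that $\sum\chi_i\le1$ with equality on $M_\eta$. On $M'=\bigcup2B_i$ put
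$$\Lambda=\log(\sqrt t\,\rp^2)\asymp\log t,\qquad \sd=\Big(\frac{\Lambda}{4\pi^2t\sigma}\Big)^{1/2}\asymp D.$$
Note that $\sd=(1+o(1))\sd(x_i)$ on $2B_i$. Integration in $\rp$ gives $\mu_0(1_{M'\setminus M_\eta}D^p)=o(\gamma_t)$ and
\begin{equation}\label{cellC}
\lim_{\eta\to0}\lim_{t\to\infty}\frac{\mu_0(1_{M_\eta}\sd^p)}{\gamma_t}=I,\qquad
\lim_{\eta\to0}\limsup_{t\to\infty}\frac{\mu_0(1_{M\setminus M_\eta}D^p)}{\gamma_t}=0.
\end{equation}
For $p=3$ we used $\int_h^1\log^{3/2}(\sqrt t\,u^2)\frac{\d u}u=\frac15(\frac12\log t)^{5/2}$. On $B_i$ we write vectors in normal coordinates at $x_i$.

\begin{lem}\label{real}
Let $Y\in\mathcal G$ and $Y'\in\mathcal D$. There is $c>0$ such that, for each $\vv>0$, one can find random fields $Y_i,Y_i'$ on $B_i$, random functions $f_i\in C_c^\infty(B_i)$, and random divergence free fields $v_i$ supported in $B_i$, with the following properties uniformly in $i$ and $y\in B_i$.
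\begin{enumerate}
\item[$(1)$] $(j/\sd,Y_i,Y_i')(y)\Rightarrow(J,Y,Y')$, with all moments bounded.
\item[$(2)$] $\|(\nn f_i-\chi_iY_i)(y)\|_{(k)}+\|(v_i-\chi_iY_i')(y)\|_{(k)}\to0$.
\item[$(3)$] Surely, $|\nn f_i|\le t^\vv$ and $|f_i|+\ell|\nn^2f_i|\le t^{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $\sigma,\sd,\Lambda,\rp,r,\ell$ are evaluated at $x_i$. Put $s_\alpha=\rp\e^{-\alpha\Lambda}$, so that $s_1\asymp\ell$. For $\fa=(\varphi,[\alpha,\alpha'])$ define
$$\Psi_\fa(z)=\int_{s_{\alpha'}}^{s_\alpha}s^{-2}\varphi(z/s)\frac{\d s}s,\qquad u_\fa(y)=\frac{\xi(\Psi_\fa(\cdot-y))}{\sigma\sd}.$$
If $|g|\le1_{B(y,s)}$ and $\ell\lesssim s\le\rp/2$, then $\bK(g)\lesssim s^2$ and $\bV(g)\lesssim\sigma s^6$. Thus $\|\xi(g)\|_{(k)}\lesssim s^3\sqrt{\sigma/t}$. Integrating in $s$ gives
\begin{equation}\label{ubound}
\|u_\fa(y)\|_{(k)}\lesssim s_\alpha,\qquad \|\nn^mu_\fa(y)\|_{(k)}\lesssim s_{\alpha'}^{1-m}\quad(m\ge2).
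\end{equation}

(a) We claim that $(j/\sd,(\nn u_\fa)_\fa)(y)\Rightarrow(J,(Z_\fa)_\fa)$, with bounded moments, for any finite set of pairs $\fa$. The components have the form $\xi(g)/(\sigma\sd)$, where $g$ is a component of $\sigma\sk_y$ or of $\nn_y\Psi_\fa(\cdot-y)$. We have $\bK(g)=o(t\sigma\sd)$. For the first kind this is Lemma \ref{smooth}(2), and for the second it follows from $\bK(g)\lesssim1/s_{\alpha'}$. By Lemma \ref{clt}, it remains to compute the limits of $8\pi^2(\sigma\Lambda)^{-1}\mu_0(gGg')$.

Let $\Gamma(z)=(4\pi^2|z|^2)^{-1}$. We have $|\nn\Psi_\fa(z)|\lesssim(s_{\alpha'}+|z|)^{-3}$, and
\begin{equation}\label{log}
\iint_{|z|,|z'|\le s'}(s+|z|)^{-3}\,\Gamma(z-z')\,(s+|z'|)^{-3}\d z\,\d z'\lesssim\log(2+s'/s).
\end{equation}
So, for two pairs $\fa$ and $\tilde\fa$, Lemma \ref{green}(3) allows us to replace $G$ by $\Gamma/\sigma$ and $\mu_0$ by $\sigma\d z$. By Plancherel's formula, the covariance matrix is
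$$\frac{8\pi^2}{\Lambda}\int\frac{\zeta\otimes\zeta}{|\zeta|^2}\hat\Psi_\fa\hat\Psi_{\tilde\fa}\frac{\d\zeta}{(2\pi)^4}+o(1).$$
With $\theta=\zeta/|\zeta|$, we have $|\zeta|^2\hat\Psi_\fa(\zeta)=\int_{|\zeta|s_{\alpha'}}^{|\zeta|s_\alpha}\hat\varphi(s\theta)s\,\d s$. This differs from $A_\varphi(\theta)1_{[1/s_\alpha,1/s_{\alpha'}]}(|\zeta|)$ by a bounded function whose $L^1(\d|\zeta|/|\zeta|)$-norm is bounded. Since $|S^3|=2\pi^2$, the limit is $\int A_\varphi A_{\tilde\varphi}\,\theta\otimes\theta\,\d\theta$ times the length of the intersection of the two intervals. This is $\E[Z_\fa\otimes Z_{\tilde\fa}]$.

To include $j$, take a radial $\varphi_0\in C_c^\infty$ with $\int_0^\infty s^{-3}\varphi_0(z/s)\d s=\Gamma(z)$, so that $A_{\varphi_0}=1$. Let $\Psi_0$ be the same integral over $[r,\rp/\log t]$. By Lemma \ref{green}(3),
$$\sigma\sk_y(x)-\nn_y\Psi_0(x-y)=o(|x-y|^{-3})\quad\text{for}\quad r\log t\le|x-y|\le\rp/\log^2t.$$
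The parts of the two kernels outside this annulus have $\bV\lesssim\sigma\log\log t$, by \eqref{log} and Lemma \ref{green}(2). So the difference of the kernels has $\bV=o(\sigma\Lambda)$. The preceding computation applies to $\Psi_0$, with the interval $[0,1]$, and the claim follows.

(b) For a term \eqref{elem} of $Y$, put $\tilde F=F(\nn u_{\fa_1},\dots,\nn u_{\fa_l})$. Let it contribute $\tilde F\nn u_\fa$ to $Y_i$, and $\chi_i\tilde Fu_\fa$ to $f_i$. The intervals are separated and lie in $(0,1)$. So \eqref{ubound} gives, for some $c\in(0,1/8)$,
$$\|\nn^m(\chi_i\tilde F)\|_{(k)}\lesssim(t^{2c}s_\alpha)^{-m},\qquad s_\alpha+\ell/s_{\alpha'}\lesssim t^{-2c}.$$
Hence $\nn f_i-\chi_iY_i\to0$ in every $L^k(\bP)$, and $f_i$, $\ell\nn^2f_i$, $\ell^2\nn^3f_i$ are $O(t^{-2c})$ there. Morrey's inequality on polynomially many balls of radius $\ell$ shows that (3) holds for all $i$ with probability tending to one. Off this event we set all $f_i=0$, which preserves (2).

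A term of $Y'$ is an antisymmetric matrix $\mathsf A$ applied to \eqref{elem}. Let it contribute $\tilde F\mathsf A\nn u_\fa$ to $Y_i'$. The coordinate field $\mathsf A\nn(\chi_i\tilde Fu_\fa)$ has Euclidean divergence zero. Multiply it by $\sigma$ and divide by the Lebesgue density of $\mu_0$. This changes it by a factor $1+o(1)$ and makes it divergence free. We take the result as the contribution to $v_i$. Then (2) follows as before, and (1) follows from (a).
\end{proof}

\section{Upper bound estimates}

\begin{prp}\label{PU}
The quantity $\limsup_{t\to\infty}\gamma_t^{-1}\bE\W_p(\mu_t,\mu_0)^p$ is finite and at most $\cL$.
\end{prp}

The first lemma is a variant of inequalities in \cite{AST,Le}.

\begin{lem}\label{flux}
Let $\nu=g\mu_0$ be a probability measure with bounded density. Then $\W_p(\nu,\mu_0)\le p\|\nu-\mu_0\|_{-1,p}$. Moreover, for every flux $v$ of $\nu-\mu_0$ and $\vv\in(0,1)$,
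$$\W_p(\nu,\mu_0)\le(1-\vv)^{-1}\|v\|_p+p\|v1_{\{g<1-\vv\}}\|_p.$$
\end{lem}

\begin{proof}
For $p=1$ this is Kantorovich duality. Let $p>1$, $g_s=1-s+sg$ and $0\le a<b<1$. For Lipschitz $f$, the Hopf--Lax function $f_s=\inf_y\{f(y)+\rho(\cdot,y)^p/(ps^{p-1})\}$ is Lipschitz and satisfies $\pp_sf_s+|\nn f_s|^q/q\le0$ almost everywhere. Differentiating $\mu_0(f_sg_{a+s(b-a)})$ and using Young's inequality gives
$$\mu_0(f_1g_b)-\mu_0(fg_a)\le\frac{(b-a)^p}p\mu_0\big(|v|^p(g_a\wedge g_b)^{1-p}\big).$$
The supremum of the left side over $f$ is $\W_p(g_a\mu_0,g_b\mu_0)^p/p$. Summing the distances over finer and finer partitions, we get $\W_p(\nu,\mu_0)\le\int_0^1\|vg_s^{-1/q}\|_p\d s$. Both assertions follow, since $g_s\ge1-s$ everywhere, $g_s\ge1-\vv$ on $\{g\ge1-\vv\}$, and $\int_0^1(1-s)^{-1/q}\d s=p$.
\end{proof}

A \emph{partial plan} for two measures is a measure $\Pi$ on the product whose marginals $\Pi_1,\Pi_2$ are dominated by them. On $M\times M$ we write $\cC(\Pi)=\int\rho^p\d\Pi$.

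\begin{lem}\label{repair}
Let $\Pi=\Pi'+\Pi''$ be a partial plan for $(\mu_t,\mu_0)$ with $\Pi',\Pi''\ge0$, and let $\mathcal U=\mu_t-\Pi_1+\mu_0-\Pi_2$. Then, with $C$ independent of $t$ and $R$,
$$\W_p(\mu_t,\mu_0)\le\cC(\Pi')^{1/p}+C\{\cC(\Pi'')+\mathcal U(r^p)\}^{1/p}+p\|j\|_p+p\|S(\Pi_1'-\Pi_2')\|_{-1,p}.$$
\end{lem}

\begin{proof}
Removing from $\Pi''$ the pairs with $\rho(x,y)>r(y)$ increases $\mathcal U(r^p)$ by $O(\cC(\Pi''))$. So we may assume that there are none. Then \eqref{Sgrad}, H\"older's inequality and $\Pi_2''\le\mu_0$ give
$$\|S(\Pi_1''-\Pi_2'')\|_{-1,p}\lesssim\cC(\Pi'')^{1/p}.$$
Let $\nu_1=\mu_t-\Pi_1$, $\nu_2=\mu_0-\Pi_2$ and $\nu=\Pi_2+S\nu_1$. We have $\W_p(\mu_t,\nu)^p\le\cC(\Pi)+C\nu_1(r^p)$, and
$$\nu-\mu_0=(S\nu_2-\nu_2)+S\xi-S(\Pi_1-\Pi_2).$$
Since $\nu_2\le\mu_0$ and $|Sf-f|\lesssim r\cM|\nn f|$, the first term has norm $\lesssim\nu_2(r^p)^{1/p}$. The second has norm at most $\|j\|_p$. Now apply Lemma \ref{flux} to $\nu$, and use the triangle inequality.
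\end{proof}

\begin{proof}[Proof of Proposition \ref{PU}]
Lemma \ref{repair} with $\Pi=0$ and Lemma \ref{smooth} give finiteness.

In (A)--(C) we may replace $\mu_t$ by $S\mu_t$, and apply Lemma \ref{flux} to a suitable flux $v$ of $S\xi$. Fix $\vv>0$ and put $\mathcal B=\{w<1-\vv\}$. By Lemma \ref{smooth},
\begin{equation}\label{bad}
\bE\|j1_{\mathcal B}\|_p^p\lesssim\int D(y)^p\,\bP(y\in\mathcal B)^{1/2}\mu_0(\d y)=o(\gamma_t).
\end{equation}

\emph{Case} (A). By separability there is a finite set $\mathcal V$ of divergence free fields in $L^p(\mu_0)$ with $\E\min_{u\in\mathcal V}\|J_M+u\|_p^p\le\cL+\vv$. Take $v=j+t^{-1/2}u$, where $u\in\mathcal V$ minimizes $\|\sqrt t\,j+u\|_p$. By Lemma \ref{gauss}, $\bE\|v\|_p^p\le(\cL+\vv+o(1))\gamma_t$. Since $\mathcal V$ is finite, \eqref{bad} and dominated convergence give $\bE\|v1_{\mathcal B}\|_p^p=o(\gamma_t)$. Let $\vv\to0$.

\emph{Case} (B). Choose $H$, and then $N$, so large that there is $\chi\in C_c^\infty(U;[0,1])$ with
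$$b_3|\nn\chi|\le\vv,\qquad \int_U(1-\chi)\,b_3^{-1}\d b\le\vv N^2\log H.$$
One can take a product of slowly varying cutoffs in $\log b_3$, $b_1/H$ and $b_2/H$. By \eqref{gdef}, there is a finite set $\mathcal V\subset\mathcal V_U$ containing $0$ such that
$$\E\min_{u\in\mathcal V}\int_U|J_\HH+u|^6\d\lambda\le(\mathsf g+\vv)N^2\log H.$$
Let $u_i\in\mathcal V$ be a minimizer with $j_i$ in place of $J_\HH$. Its $L^6$-norm is at most twice that of $j_i$. On $U_i$ put $\chi_i=\chi\circ\Phi_i^{-1}$ and $v_i=\sd_is_i^{-1}\d\Phi_i(u_i\,\d\lambda/\d\lambda^{\Phi_i})$. Then $v_i$ annihilates the gradients of functions compactly supported in $U_i$. So, for $f$ with $\mu_0(f)=0$, \eqref{hardy} gives
$$\Big|\sum_i\mu_0(\chi_i\<v_i,\nn f\>)\Big|=\Big|\sum_i\mu_0(f\<v_i,\nn\chi_i\>)\Big|\le C\vv\|j\|_6\|\nn f\|_{6/5}$$
for large $t$, with $C$ independent of $\vv,N,H$. Hence there is $v'$ with $\|v'\|_6\le C\vv\|j\|_6$ such that $v=j+\sum_i\chi_iv_i+v'$ is a flux of $S\xi$.

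On $U_i$ we have $|j+\chi_iv_i|^6\le|j+v_i|^6+(1-\chi_i)|j|^6$. By Lemma \ref{gauss} and \eqref{cellB},
$$\bE\|v-v'\|_6^6\le(\mathsf g+C\vv+o(1))I\gamma_t.$$
As in (A), the finiteness of $\mathcal V$ gives $\bE\|(v-v')1_{\mathcal B}\|_6^6=o(\gamma_t)$. Apply Lemma \ref{flux} and let $\vv\to0$.

\emph{Case} (C). Choose $Y'\in\mathcal D$ with $\E|J+Y'|^p\le\kappa_p+\vv$. Put $v=j+\sum_i\sd(x_i)v_i$, with $v_i$ from Lemma \ref{real}. On $M_\eta$ we have $v/\sd=\sum_i\chi_i(j/\sd+Y_i')+o(1)$ in every $L^k(\bP)$. By convexity,
$$\bE|v(y)|^p\le(\kappa_p+\vv+o(1))\,\sd(y)^p,\qquad y\in M_\eta.$$
Also $\|v(y)\|_{(k)}\lesssim D(y)$ everywhere, so \eqref{bad} holds for $v$ and the set $M'\setminus M_\eta$ is negligible. Outside $M'$ we have $v=j$. Apply Lemma \ref{flux}, let $\vv\to0$, and then let $\eta\to0$ using \eqref{cellC}.

\emph{Cases} (D) \emph{and} (E). Let $\pi$ be a stationary coupling of finite cost, with first marginal $\omega$. We show that the upper limit is at most $I\,\Cost(\pi)$.

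(a) In (D), replace $\pi$ by $\E[\pi|\omega]$, which we write as $\pi(\omega)$. Then replace it by $\frac12\{\pi(\omega)+\iota\pi(\iota\omega)\}$, where $\iota$ is the reflection in the origin. This preserves the marginals, stationarity and the cost. The new $\pi$ is ergodic, being a factor of $\omega$, and its law is invariant under $\iota$.

For $K\ge1$ let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,K/2]$ and to $0$ on $[K,\infty)$. Put $\zeta(a,b)=\vartheta(|a-b|)$ in (D), and $\zeta(a,b)=\vartheta(|a-b|)\vartheta(b_d)$ in (E). We will let $t,N,R,K$ tend to infinity in this order.

(b) Let $\omega^i=\omega^{\Phi_i}$ and $\lambda^i=\lambda^{\Phi_i}$ for the cells of Subsection \ref{cells}. By Lemma \ref{inter}, on an enlarged probability space we can couple each $\omega^i$ with its own copy of $(\omega,\pi)$ so that $\omega^i-\omega\to0$ vaguely in probability, uniformly in $i$. Divide $Q$ into small cubes $P$ and put
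$$\pi^i=\sum_{P,P'}\pi(P\times P')\,\frac{\omega^i|_P}{\omega^i(P)\vee\omega(P)}\otimes\frac{\lambda^i|_{P'}}{\lambda^i(P')\vee\lambda(P')},$$
with $0/0=0$. This is a partial plan for $(\omega^i,\lambda^i)$. Since $\E\omega=\lambda$, the faces of the cubes are almost surely $\omega$-null. So if the mesh tends to zero slowly enough, then $\pi^i-\pi|_{Q\times Q}\to0$ weakly in probability, uniformly in $i$. The masses of the $\pi^i$ are bounded. Define
$$\Pi'=\sum_i\m_i(\Phi_i\times\Phi_i)_*(\zeta\pi^i),\qquad \Pi''=\sum_i\m_i(\Phi_i\times\Phi_i)_*((1-\zeta)\pi^i).$$
Write $[Z]=\limsup_{N\to\infty}\limsup_{t\to\infty}\gamma_t^{-1}\bE Z$. By \eqref{cellD} and Lemma \ref{smooth}(3),
$$[\cC(\Pi')]\le I\,\Cost(\pi),\qquad [\cC(\Pi'')]\le I\,\Cost((1-\zeta)\pi),\qquad [\|j\|_p^p]\lesssim R^{-c}.$$
The middle bound tends to zero as $K\to\infty$.

Put $\hat\ell=1$ in (D), and $\hat\ell(a)=(1+a_d)^{-2/(d-2)}$ in (E). Then $r\circ\Phi_i\lesssim R^3s_i\hat\ell$ on $Q$, and $\hat\ell^p$ is $\lambda$-integrable on $\{(a_1,\dots,a_n)\in[0,1)^n\}$. For a fixed pair $(a,b)$, the translations which put exactly one of $a,b$ in $Q$ have measure $o(N^n)$. By stationarity and dominated convergence,
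$$N^{-n}\,\E\int\big(\hat\ell(a)^p1_{\{a\in Q,\,b\notin Q\}}+\hat\ell(b)^p1_{\{b\in Q,\,a\notin Q\}}\big)\d\pi\to0\qquad(N\to\infty).$$
Together with \eqref{cellD}, this gives $[\mathcal U(r^p)]=0$ for every fixed $R$. In view of Lemma \ref{repair}, it remains to show that, for fixed $K$,
\begin{equation}\label{last}
\lim_{R\to\infty}\big[\|S(\Pi_1'-\Pi_2')\|_{-1,p}^p\big]=0.
\end{equation}

(c) In (E), $\Pi'$ is carried by pairs with $\rho(x,y)+\rp(y)\le CKh$. For these $r(y)\asymp Rh$ when $R\gg K$. By \eqref{Sgrad}, $\Pi_2'\le\mu_0$ and Fubini's theorem,
\begin{align*}
\int|Sf(x)-Sf(y)|\,\d\Pi'&\lesssim Kh\Big(\frac KR\Big)^3\mu_0\big(1_{\{\rp\le CRh\}}|\nn f|\big)\\
&\lesssim K^4R^{-3/q}\gamma_t^{1/p}\|\nn f\|_q.
\end{align*}
This proves \eqref{last}, since $q<\infty$ in (E).

(d) In (D), take $R$ large and $N$ a multiple of $\sqrt R$. Divide $Q$ into cubes $P$ of side $\sqrt R$, and put
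$$V_P^i=|P|^{-1}\int1_P(b)\,(a-b)\,\zeta\,\d\pi^i,\qquad\text{so that }|V_P^i|\le2K.$$
Let $F=Sf\circ\Phi_i$. By \eqref{scales} and \eqref{Sgrad}, on the $K$-neighborhood of $P$ we have $|\nn F|+R|\nn^2F|\lesssim s_i\inf_{\Phi_i(P)}\cM|\nn f|$. Freezing $\nn F$ at the center of $P$ gives
$$\Big|\int1_P(b)(F(a)-F(b))\,\zeta\,\d\pi^i\Big|\lesssim s_i|P|\big(|V_P^i|+KR^{-1/2}\big)\inf_{\Phi_i(P)}\cM|\nn f|.$$
By H\"older's inequality,
$$\|S(\Pi_1'-\Pi_2')\|_{-1,p}^p\lesssim\sum_i\m_is_i^p\sum_P|P|\big(|V_P^i|+KR^{-1/2}\big)^p.$$
The cubes touching $\pp Q$ form a vanishing fraction as $N\to\infty$. For the others,
$$V_P^i\Rightarrow V^R:=R^{-d/2}\int1_{[0,\sqrt R)^d}(b)\,(a-b)\,\zeta\,\d\pi.$$
By (a), $V^R$ is the spatial average of a bounded, centered, ergodic field. So $\E|V^R|^p\to0$ as $R\to\infty$, and \eqref{last} follows from \eqref{cellD}.
\end{proof}

\section{Lower bound estimates}

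\begin{prp}\label{PL}
We have $\liminf_{t\to\infty}\gamma_t^{-1}\bE\W_p(\mu_t,\mu_0)^p\ge\cL$.
\end{prp}

In \cite{W1}, convexity of $\pp M$ enters through the contraction of $P_s^0$ in $\W_2$. We use instead the following inequality, which involves no curvature.

\begin{lem}\label{test}
Let $p>1$, let $\varsigma>0$ be a $\frac16$-Lipschitz function, and let $f\in C^1(M)$ satisfy $|\nn f|\le\varsigma^{p-1}$. Then
$$\W_p(S\mu_t,\mu_0)^p\ge\int\Big(p\<j,\nn f\>(y)-(p-1)\sup_{B(y,6\varsigma(y))}|\nn f|^q\Big)\mu_0(\d y).$$
\end{lem}

\begin{proof}
It suffices to integrate, against an optimal coupling, the inequality
$$p(f(x)-f(y))\le\rho(x,y)^p+(p-1)\sup_{B(y,6\varsigma(y))}|\nn f|^q.$$
If $\rho(x,y)<6\varsigma(y)$, this is Young's inequality. Otherwise $\varsigma\le\rho(x,y)/3$ along a shortest path from $y$ to $x$. The left side is then at most $p3^{1-p}\rho(x,y)^p\le\rho(x,y)^p$.
\end{proof}

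\begin{proof}[Proof of Proposition \ref{PL}]
In (A)--(C) we may again replace $\mu_t$ by $S\mu_t$.

\emph{Case} (A). If $p=1$, then $\W_1(S\mu_t,\mu_0)=\|S\xi\|_{-1,1}$ is a continuous seminorm of $j\in L^1(\mu_0)$, and Lemma \ref{gauss} applies. Let $p>1$, and let $\mathcal F\subset C^\infty(M)$ be a finite set containing $0$. Apply Lemma \ref{test} to $t^{-(p-1)/2}f$, $f\in\mathcal F$, with $\varsigma=Ct^{-1/2}$. By Lemma \ref{gauss}, the lower limit is at least
$$\E\max_{f\in\mathcal F}\big\{p\,\Xi(f)-(p-1)\|\nn f\|_q^q\big\}.$$
This increases to $\E\|\Xi\|_{-1,p}^p$ as $\mathcal F$ exhausts a countable dense set.

\emph{Case} (B). Fix $U$ and a finite set $\mathcal F\subset C_c^\infty(U)$ containing $0$. Let $f_i\in\mathcal F$ maximize $\int_U(6j_i\cdot\nn f_i-5|\nn f_i|^{6/5})\d\lambda$, and put
$$f=\sum_is_i\sd_i^5\,f_i\circ\Phi_i^{-1},\qquad \varsigma=C\{t(\rp+h\log t)\}^{-1/2}.$$
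For a suitable $C$ we have $|\nn f|\le\varsigma^5$. The Lipschitz constant of $\varsigma$, and the ratio $\varsigma/s_i$ on $U_i$, are $O((\log t)^{-3/2})$. So the supremum in Lemma \ref{test} vanishes outside the cells, and equals $|\nn f(y)|^{6/5}+o(\sd_i^6)$ on $U_i$. By Lemma \ref{gauss} and \eqref{cellB}, the lower limit is at least
$$\frac I{N^2\log H}\,\E\max_{f\in\mathcal F}\int_U\big(6J_\HH\cdot\nn f-5|\nn f|^{6/5}\big)\d\lambda.$$
By \eqref{EU} and \eqref{gdef}, the supremum over $\mathcal F$ and $U$ is $\mathsf gI$.

\emph{Case} (C), $p>1$. Let $Y\in\mathcal G$. Apply Lemma \ref{real} with $\vv$ so small that $\vv':=2\vv/(p-1)<c\wedge\eta$. Put
$$f=\sum_i\sd(x_i)^{p-1}f_i,\qquad \varsigma=t^{\vv'-1/2}(\rp+t^\eta h)^{-1}.$$
On $M'$ we have $\varsigma\asymp t^{\vv'}\ell$ and $\sd\asymp\ell\sqrt{\log t}$. So $|\nn f|\le\varsigma^{p-1}$ for large $t$, and the Lipschitz constant of $\varsigma$ is at most $t^{\vv'-2\eta}$. By Lemma \ref{real}(3), the oscillation of $|\nn f|$ on $B(y,6\varsigma(y))$ is $o(\sd^{p-1})$ for $y\in M'$. For $y\notin M'$, $f$ vanishes on this ball. By concavity and Lemma \ref{real}(1)--(2), the integrand in Lemma \ref{test} has expectation at least
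$$\sd(y)^p\big(\E[pJ\cdot Y-(p-1)|Y|^q]-o(1)\big),\qquad y\in M_\eta.$$
The set $M'\setminus M_\eta$ contributes $o(\gamma_t)$. Lemma \ref{dual} and \eqref{cellC} finish this case.

\emph{Case} (C), $p=1$. We use a Lipschitz truncation with almost no loss in the constant; compare \cite{Mu,AGGT}. Let $\vv\in(0,1)$, and choose $Y\in\mathcal G$ within $\vv^{10}$ of $Y^*$ in $L^2$. Put
$$f=\sum_if_i,\qquad g=(|\nn f|-1)^+,\qquad A=\{\cM g\le\vv^5\}.$$
For large $t$, Lemma \ref{real} and convexity give $\bE\|g\|_2^2\le2\vv^{20}$. Hence $\bE\mu_0(A^c)\lesssim\vv^{10}$.

We claim that $f|_A$ is $(1+C\vv)$-Lipschitz. Let $x,y\in A$ and $s=\rho(x,y)$. We may assume that $s\le2\|f\|_\infty\lesssim t^{-c}$ and that one of the points lies in $M'$. They then lie in a small ball away from $\pp M$, on which the metric and $\mu_0$ are Euclidean up to a constant and factors $1+o(1)$. Let $\bar f$ be the moving average of $f$ over Euclidean balls of radius $\vv s$. Since $\cM|\nn f|\le2$ on $A$, we have $|f-\bar f|\lesssim\vv s$ at $x$ and $y$. On the segment between them,
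$$|\nn\bar f|\le1+o(1)+C\vv^{-4}\cM g(x)\le1+C\vv.$$
This proves the claim.

Extend $f|_A$ to a $(1+C\vv)$-Lipschitz function $\tilde f$ on $M$. Then $\nn\tilde f=\nn f$ almost everywhere on $A$, so $\bE\|\nn(f-\tilde f)\|_2^2\lesssim\vv^{10}$. Also $\bE\|j\|_2^2\lesssim t^{-1}\log t=\gamma_t^2$. Therefore
$$(1+C\vv)\,\bE\W_1(S\mu_t,\mu_0)\ge\bE\mu_0(\<j,\nn\tilde f\>)\ge\kappa_1\mu_0(1_{M_\eta}\sd)-(C\vv+o(1))\gamma_t.$$
Let $\vv\to0$ and then $\eta\to0$.

\emph{Cases} (D) \emph{and} (E). Pass to a sequence along which $\bE\W_p(\mu_t,\mu_0)^p/(I\gamma_t)$ tends to its lower limit $\Upsilon$. This is finite by Proposition \ref{PU}. We construct a stationary coupling of cost at most $\Upsilon$.

Let $\Pi$ be a measurably chosen optimal coupling of $\mu_t$ and $\mu_0$. Let $\pi^i$ be the restriction of $\m_i^{-1}(\Phi_i\times\Phi_i)^*\Pi$ to $Q\times Q$. It is a partial plan for $(\omega^i,\lambda^i)=(\omega^{\Phi_i},\lambda^{\Phi_i})$. Put $e(a)={\rm dist}(a,\X\setminus Q)$. Mass at $a\in Q$ which $\pi^i$ leaves unmatched is moved by $\Pi$ over a distance at least $(1-o(1))s_ie(a)$. Hence
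\begin{align*}
\sum_i\m_is_i^p\int|a-b|^p\d\pi^i&\le(1+o(1))\,\cC(\Pi),\\
\sum_i\m_is_i^p\,(\omega^i-\pi_1^i+\lambda^i-\pi_2^i)(e^p)&\le(2+o(1))\,\cC(\Pi).
\end{align*}
Choose $i$ at random, independently of the process, with probability proportional to $\m_is_i^p$. The masses of the $\pi^i$ are bounded. So, by Lemma \ref{inter}, $(\omega^i,\pi^i)\Rightarrow(\omega,\pi^N)$ along a subsequence, where $\pi^N$ is a partial plan for $(\omega,\lambda)$. By \eqref{cellD} and Fatou's lemma,
\begin{equation}\label{lim}
\E\int|a-b|^p\d\pi^N\le\Upsilon N^n,\qquad \E(\omega-\pi_1^N+\lambda-\pi_2^N)(e^p)\le2\Upsilon N^n.
\end{equation}

Translate $(\omega,\pi^N)$ by $-z$, where $z$ is independent and uniform in $[0,N)^n$. The law of $\omega$ is unchanged. As $N\to\infty$, a subsequence of the translated pairs converges in law, in the vague topology, to some $(\omega,\pi)$. A further fixed translation changes their laws by $O(1/N)$ in total variation, so the limit is stationary.

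Let $F\subset\X$ be compact. With probability tending to one, $e\ge\sqrt N$ on $F+z$. So the second bound in \eqref{lim} shows that the expected unmatched mass in $F$ tends to zero. By the first bound, the expected mass of pairs with one point in $F$ and length greater than $K$ is at most $C_F\Upsilon K^{-p}$, uniformly in $N$. Hence no mass is lost in the limit, and $\pi$ has marginals $\omega$ and $\lambda$. Finally, the first bound in \eqref{lim} and lower semicontinuity give $\Cost(\pi)\le\Upsilon$. Thus $\Upsilon\ge c_{d,p}$ in (D), and $\Upsilon\ge b_{d,p}$ in (E).
\end{proof}

Propositions \ref{PU} and \ref{PL} show that $\cL<\infty$ and that $\gamma_t^{-1}\bE\W_p(\mu_t,\mu_0)^p\to\cL$. In (A) the constant $\cL$ is clearly positive, and in the other cases this was shown in Section 2. Since $x_0$ and $T$ were arbitrary functions of $t$, Theorem \ref{T} is proved.

\end{document}
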